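# The Yan–Zheng conjecture on real Kähler submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a real Kähler submanifold of Euclidean space of codimension $p\le 11$ and rank greater than $p$ is, on each component of an open dense subset, a complex submanifold of a larger real Kähler submanifold. This was conjectured by Yan and Zheng and was known for $p\le 6$. We also show that the statement is false for every $p\ge 12$.

## 1. Introduction

A *real Kähler submanifold* is a smooth isometric immersion $f\colon M\to\mathbb R^{2n+p}$ of a Kähler manifold of complex dimension $n$. Its *rank* is $r=n-\nu^c_f/2$, where $\nu_f^c$ is the real dimension of the largest complex subspace of the kernel of the second fundamental form $\alpha$.

A *Kähler extension* of $f$ is a real Kähler submanifold $\tilde f\colon\tilde M\to\mathbb R^{2n+p}$ of larger dimension, together with a holomorphic embedding $j\colon M\to\tilde M$ such that $f=\tilde f\circ j$. As in [YZ], $\tilde M$ may be flat or have codimension zero.

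Yan and Zheng [YZ] conjectured that if $r>p$ and $p\le 11$, then $f$ has a Kähler extension on each component of an open dense subset. The case $p=2$ is due to Dajczer, $p=3$ to Dajczer and Gromoll [DG], and $p=4$ to Yan and Zheng.

The best previous result is that of Chion and Dajczer [CD2].

- They prove the conjecture for $p\le 6$.
- For $p=7,8,9$ they assume in addition that $f$ is nowhere complex ruled with rulings of real codimension $8,12,16$, respectively.
- For $7\le p\le 11$ they prove it under additional bounds on the complex $s$-nullities.

They expected ruled exceptions from $p=7$ on. We show that there are none.

**Theorem A.** *Let $f\colon M\to\mathbb R^{2n+p}$ be a real Kähler submanifold with $p\le 11$ and $\nu_f^c<2n-2p$ everywhere. Then $f$ has a Kähler extension on each connected component of an open dense subset of $M$. If $f$ is minimal, the extension can be chosen minimal.*

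**Theorem B.** *For every $p\ge 12$ there is a minimal real Kähler submanifold of codimension $p$ and rank $p+1$, no open subset of which has a Kähler extension.*

For $p=12$, the underlying pointwise algebraic estimate was already known to fail [CCD]. Under its extra hypotheses, [CD2] also bounds the nullity of the extension. That bound is not part of the conjecture, and we do not claim it in the new cases.

The proof uses two constructions. The first (§4) finds an extension inside a vector bundle over $M$ carrying a suitable complex structure. The second (§5) handles the ruled case by solving a Cauchy–Kovalevskaya system along a foliation on whose leaves $f$ is automatically analytic. Its scheme, order-by-order compatibility combined with Cauchy–Kovalevskaya, is modelled on the unfolding theorem of Hertling and Manin [HM]. A dimension count (§6), based on the algebraic theorem of [CD1], shows that one of the two constructions applies.

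## 2. Preliminaries

We work locally and shrink $M$ freely. All subspaces below are defined semialgebraically from smooth tensors, so after shrinking they form smooth subbundles. Dimensions of vector spaces and bundles are complex.

Extend the Euclidean product bilinearly to $\mathbb C^{2n+p}$. Identify $T=T^{1,0}M$ with its image there, and put $T_{\mathbb C}=T\oplus\bar T$. The letter $w$ denotes vectors of $T_{\mathbb C}$, the letters $X,Y,Z,y$ denote vectors of $T$, and $\partial_w$ is the ordinary derivative.

For a subbundle $A$ and $\mathcal V\subset T_{\mathbb C}$, let $\partial_{\mathcal V}A$ be the span of $A$ and the derivatives of its sections along $\mathcal V$. Put $dA=\partial_{T_{\mathbb C}}A$. We call $A$ *$\mathcal V$-invariant* if $\partial_{\mathcal V}A=A$. For a section $e$, "$de\subset A$" means $\partial_we\in A$ for all $w$.

A bundle $E\supset T$ is *admissible* if $\langle dE,E\rangle=0$. The Kähler condition says that $T$ is admissible. Put $K(E)=\{e\in E: de\subset E\}$. Thus $r=\dim T/K(T)$.

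If $\langle\partial_we,e'\rangle=0$ for all $w$, exterior differentiation gives
$$\langle\partial_we,\partial_{w'}e'\rangle=\langle\partial_{w'}e,\partial_we'\rangle. \tag{1}$$
A linear family of maps with this symmetry is called *flat*. We use Moore's observation [DT, Prop. 4.6]: if $\phi_{w_0}$ has maximal rank in a flat family, then
$$\phi_w(\ker\phi_{w_0})\subset\operatorname{im}\phi_{w_0}\cap(\operatorname{im}\phi_{w_0})^\perp. \tag{2}$$

**Theorem CD** ([CD1, Theorem 9]). *Let $V$ be a complex vector space, and let $\alpha$ be the complexification of a real symmetric bilinear map on $V$ with values in a Euclidean space of real dimension at most $11$. Suppose the family $\alpha(w,\cdot)|_V$, $w\in V\oplus\bar V$, is flat. Let $S$ be the span of its images modulo the radical. Then $\{v\in V:\alpha(\cdot,v)=0\text{ in }S\}$ has codimension at most $\dim S$.*

This is the cited theorem in complex notation, applied to the component of $\alpha$ orthogonal to the radical and its conjugate. Its hypothesis $p\le n$ is met by adding a null summand to $V$.

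Write $H(X,\bar Z)=\alpha(X,\bar Z)$. Then $f$ is minimal if and only if $H=0$ [YZ, §2]. Let $W_H$ be the span of $H$. It is conjugation invariant, hence nondegenerate. Put
$$\Delta=\{X:H(X,\bar T)=0\},\qquad m=\dim T/\Delta,\qquad h=\dim W_H .$$
Let $\sigma=\partial f$. The form $\Omega=d\sigma$ has type $(1,1)$, and $\Omega(\bar Z,X)=H(X,\bar Z)$.

**Lemma 1.** *Let $\tilde M\subset M\times\mathbb C^d$ be a submanifold that contains $M\times0$ and has larger dimension. Let $g\colon\tilde M\to\mathbb C^{2n+p}$ vanish on $M$, and put $\tilde\sigma=\sigma+dg$ and $\tilde f=f+g+\bar g$. In each of the following cases $\tilde f$ is a Kähler extension, which is minimal if $f$ is.*

*(a) $\tilde f$ is an immersion, and $\tilde\sigma$ takes values in a bundle $\tilde E$ of rank $\frac12\dim_{\mathbb R}\tilde M$ with $\langle d\tilde E,\tilde E\rangle=0$.*

*(b) $\tilde M$ has a complex structure for which $\tilde\sigma$ has type $(1,0)$, is injective on $T^{1,0}\tilde M$, and has isotropic image orthogonal to $W_H$.*

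*In particular, an admissible $E\neq T$ with $E=T+K(E)$ yields an extension.*

*Proof.* (a) The complexified tangent bundle is $\tilde E\oplus\bar{\tilde E}$, and $\tilde E$ is isotropic and parallel in it. This gives a Kähler structure extending that of $M$, with $\partial\tilde f=\tilde\sigma$. If $H=0$, then $\tilde\sigma$ is closed, so $\tilde f$ is minimal.

(b) The tensor $\langle\partial_w\tilde\sigma(w'),\tilde\sigma(w'')\rangle$ is symmetric in $w,w'$ and skew in $w',w''$. Hence it vanishes, and (a) applies.

For the last statement, which is the construction of [DG, YZ], take $g=\sum t_ik_i$, where the $k_i\in K(E)$ give a frame of $E/T$. ∎

Call a linear map $\tau\colon\bar T\to T/\Delta$ a *twist* if $H(\tau\bar X,\bar Z)$ is symmetric in $X,Z$. Part (b) of the next lemma goes back to [FHZ].

**Lemma 2.** *At each point there is a decomposition $T/\Delta=\bigoplus T_j$ with the following properties, where $W_j$ is the span of $H(T_j,\bar T_j)$.*

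*(a) $H(T_i,\bar T_j)=0$ for $i\ne j$. If $Y$ has no $T_j$-component, then $\alpha(T_{\mathbb C},Y)\perp W_j$. In particular the $W_j$ are mutually orthogonal.*

*(b) $h\ge m$, with equality if and only if all $T_j$ are lines.*

*(c) Every twist is of the form $\sum c_j\tau_j$. Here $\tau_j$ vanishes on $\bar\Delta$ and on $\bar T_i$ for $i\neq j$, and is either zero or an isomorphism $\bar T_j\to T_j$.*

*Proof.* By (1), $\langle H(X,\bar X),H(Y,\bar Y)\rangle=|H(X,\bar Y)|^2$. So, for a basis $Y_i$ of $T$, the Hermitian form $\gamma=\langle H,\sum H(Y_i,\bar Y_i)\rangle$ is positive definite on $T/\Delta$. For real $\xi$, write $\langle H(X,\bar Z),\xi\rangle=\gamma(A_\xi X,\bar Z)$. Decompose $T/\Delta$ orthogonally into subspaces $T_j$ irreducible under the self-adjoint operators $A_\xi$. Then (a) follows from (1).

(b) Choose $Z$ so that $H_Z=H(\cdot,\bar Z)\colon T_j\to W_j$ has maximal rank. If $H_ZX=0$, then the real vector $H(X,\bar X)$ is null by (2), so $X=0$. Thus $\dim W_j\geq\dim T_j$. If equality holds, flatness shows that the operators $H_Z^{-1}H_{Z'}$ commute. A common eigenvector spans a line invariant under all $A_\xi$, so $T_j$ is a line.

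(c) A twist kills $\bar\Delta$. For $X\in T_i$ and $Z\in T_j$ with $i\ne j$, we have $H(\tau\bar X,\bar Z)\in W_i\cap W_j=0$. So $\tau\bar T_i\subset T_i$. The antilinear map $X\mapsto\tau\bar X$ commutes with every $A_\xi$, and Schur's lemma finishes the proof. ∎

We put $c_j=0$ when $\tau_j=0$.

## 3. Rigid tableaux

A *tableau* is a bilinear map $\nu\colon K\times T\to L$, written $\nu_kX$. Let $\rho$ be the dimension of $\{\nu_k:k\in K\}$, and for $\xi\in L^*$ let $\rho(\xi)$ be the dimension of $\{\xi\nu_k\}$. Define $\rho_\Delta$ and $\rho_\Delta(\xi)$ in the same way after restricting $X$ to $\Delta$.

A *prolongation* is a linear map $\theta\colon T\to L^*$ such that $\theta(X)(\nu_kY)$ is symmetric in $X,Y$ for all $k$. The tableau is *rigid* if it has no nonzero prolongation of rank at most $3$.

If all $\xi\nu_k$ are multiples of one covector $x$, then $x\otimes\xi$ is a prolongation. Hence:

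**(R1)** A rigid tableau has $\rho(\xi)\ge2$ for all $\xi\ne0$. So a linear map on $L$ that kills $\nu_kT$ for all $k$ in a hyperplane is zero. If $L$ is a line, rigidity is equivalent to $\rho\ge2$.

Now let $\nu\colon K\times T\to U$ be any tableau. For $L\subset U$, put $K_L=\{k:\nu_kT\subset L\}$, and call $L$ rigid if $K_L\times T\to L$ is rigid. Rigidity is preserved by sums, quotients and extensions, as one sees by restricting or pulling back a prolongation. Thus:

**(R2)** There is a largest rigid subspace $L$, and the induced tableau with values in $U/L$ has no nonzero rigid subspace.

Suppose $U$ has no nonzero rigid subspace. Put $U_0=U$. While $U_i\ne0$, choose a prolongation $\theta_i$ for $U_i$ of rank $d_i\in\{1,2,3\}$, and put $U_{i+1}=\bigcap_X\ker\theta_i(X)$. Let $F_i\subset T^*$ be the $d_i$-dimensional annihilator of $\ker\theta_i$. The map $k\mapsto\theta_i(\cdot)(\nu_k\cdot)$ embeds $K_{U_i}/K_{U_{i+1}}$ in $S^2F_i$. Hence:

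**(R3)** If $U$ has no nonzero rigid subspace, then $\rho\le2\dim U$. The inequality is strict if $\dim U\in\{1,2\}$.

**Lemma 3.** *Let $\mathcal Z\subset T^*\otimes U$ be a tableau with $\dim U\le2$ and no nonzero rigid subspace. Let $\nu\colon K\to T^*$ be linear of rank at least $4$.*

*(a) If $U\subset W$ and a linear map $\mu\colon K\to W$ satisfies $\nu_{k'}\otimes\mu_k-\nu_k\otimes\mu_{k'}\in\mathcal Z$ for all $k,k'$, then $\mu=0$.*

*(b) For generic $k,k'$, every linear map $c\colon\ker\nu_k\cap\ker\nu_{k'}\to\mathcal Z$ with $c(X)(X)=0$ for all $X$ is zero.*

*Proof.* Use the filtration above for $\mathcal Z$, with $U_{-1}=W$ and $F_{-1}=0$. All $F_i$ have dimension at most $2$.

(a) If $\mu\ne0$, take the largest $i$ with $\mu(K)\subset U_i$, and $\xi\in(U_i/U_{i+1})^*$ with $\xi\mu\ne0$. Then $\nu(\ker\xi\mu)\subset F_i$, although this space has dimension at least $3$.

(b) For generic $k,k'$, every $F_i$ restricts injectively to the domain of $c$. Suppose all $c(X)$ take values in $U_i$. On that domain, $\theta_i(Z)(c(X)(Y))$ is symmetric in $Y,Z$ and skew in $X,Y$, hence zero. So all $c(X)$ take values in $U_{i+1}$. ∎

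## 4. The first construction

From now through §6, assume $p\le11$. In §4 and §6 we also assume:

**(NE)** Lemma 1 does not produce an extension on any open subset of $M$.

Define
$$O=dT,\quad E_0=O\cap O^\perp,\quad S=O/E_0,\quad K_0=\{e\in E_0:de\subset E_0\},\quad D_0=K_0\cap T,$$
and put $\ell_0=\dim E_0/T$, $q=\dim S$ and $b=\dim T/D_0$. Then $W_H$ embeds in $S$, and
$$q+2\ell_0\le p,\qquad b\le q. \tag{3}$$
The second inequality is Theorem CD.

For $e\in E_0$ with $de\subset O$, let $\phi_we\in S$ be the class of $\partial_we$. This family is flat by (1). In particular, $\langle\phi_XY,\phi_wZ\rangle$ is symmetric in $X,Y,Z$.

**Proposition 4.** *Let $D_0\subset K'\subset K_0$ with $\dim K'/D_0\le1$. Put $E'=T+K'$ and assume $\partial_{\bar T}K'\subset E'$. Consider the tableau*
$$\nu\colon K'\times T\to E_0/E',\qquad\nu_kX=\partial_Xk\bmod E'.$$
*Let $L=E/E'$ be its largest rigid subspace, put $K=K'_L$, and assume $T+K=E'$. Then:*

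*(a) $dE\subset O$. In particular, $E=T+dK$ is admissible.*

*(b) For each $e\in E$ there is $X\in T$ with $\phi_{\bar T}(e-X)=0$. If $L$ is a line with $\rho\ge3$ on $K\times T$, then $\partial_{\bar T}E\subset E+W_H$.*

*(c) There are subbundles $N\supset\Delta$ and $G$ with $T=N+G$ such that $K$ is $\bar N$-invariant and*
$$\phi_NG=0,\qquad\phi_{T_{\mathbb C}}G\subset W_H,\qquad\phi_{T_{\mathbb C}}G\perp\phi_{T_{\mathbb C}}N,$$
$$\phi_{\bar T}(\partial_NK)=0,\qquad dK=G+\{e\in dK:\phi_{\bar T}e=0\}.$$

*(d) If $A\subset E$ is $\bar N$-invariant, then $A\cap K_0\subset T$. In particular, $K\subset T$.*

The hypotheses hold automatically for $K'=D_0$. The case $K'\ne D_0$ will be used only to obtain contradictions from (d).

*Proof.* **Step 1: proof of (a).** We have $\partial_{\bar Z}\partial_Xk\in dE'\subset O$ for $k\in K$, so only derivatives along $T$ matter. For $\zeta\in O^\perp$, the formula $\theta_\zeta(X)(e)=\langle\partial_Xe,\zeta\rangle$ defines a prolongation. It suffices to show that its rank is at most $3$. This is clear unless $\dim L\in\{4,5\}$, which we now assume.

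For $k,k'\in K$, the tensor $\langle\partial_X\partial_Yk,\partial_Zk'\rangle$ is symmetric in $X,Y,Z$ and skew in $k,k'$ (compare [CD2, §4]). So for $\zeta=\partial_Zk'$, the map $\theta_\zeta$ kills $\ker\nu_{k'}$ and its values annihilate $\nu_{k'}T$. Its rank is at most $\frac12\dim L$, so it vanishes. Hence $E$ is admissible.

Consider the flat family $\partial_w\colon E\to E^\perp/E$, whose target has dimension at most $3$. Choose $w_0$ of maximal rank, and let $I$ be the radical of its image. Then $\dim I\le1$.

If $I=0$, then (2) gives $\dim E/K(E)\le3$. The same bound holds if the image of some $\partial_{w_1}$ is not orthogonal to $I$. Indeed, then $\partial_{w_0}$ has rank at most $2$, and $K(E)=\ker\partial_{w_0}\cap\ker\partial_{w_1}$ by (1) and (2). In both cases $\theta_\zeta$ has rank at most $3$.

Otherwise $\hat E=E+I$ is admissible and $\dim\hat E^\perp/\hat E\le1$. So $K(\hat E)$ has codimension at most $1$ in $\hat E$, and (NE) forces $T\subset K(\hat E)$. Then $O\subset\hat E$, so $H=0$ and $O$ is a holomorphic bundle. The holomorphic subbundle $\{e\in O:\langle de,dO\rangle=0\}$ contains $O\cap K(\hat E)$, so it has a holomorphic section $\lambda\notin T$. Lemma 1(b) with $g=t\lambda$ contradicts (NE).

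**Step 2: proof of (b) and (c).** For $k\in K$, let $v_k\bar Z\in T/D_0=E'/K'$ be the class of $\partial_{\bar Z}k$. Commuting derivatives and using flatness gives
$$\phi_w(v_k\bar Z)=\phi_{\bar Z}\partial_wk, \tag{4}$$
$$\langle\phi_Z(v_k\bar y),\phi_wY\rangle=\langle\phi_Y(v_k\bar y),\phi_wZ\rangle=\langle\phi_w\partial_Yk,H(Z,\bar y)\rangle. \tag{5}$$
By (4), $v_k$ modulo $\Delta$ is a twist $\sum c_j(k)\tau_j$. Together with (5), this gives $v_k\bar\Delta=0$ and $\phi_{\bar\Delta}E=0$.

Fix $j$, and let $N_j\subset T$ consist of the vectors with no $T_j$-component. Let $I$ be the span of the $\phi_X(v_k\bar y)$ with $X\in T$, $y\in T_j$ and $c_j(k)=0$. We claim that $I=0$.

We have $I\subset\phi_T\Delta$, so $I\perp W_H$. By (5) and symmetry, $I\perp\phi_TN_j$. The map $e\mapsto(\bar y\mapsto\phi_{\bar y}e)$ induces
$$\Theta_j\colon L\to\operatorname{Hom}(\bar T_j,S)/\{H(X,\cdot):X\in T\}.$$
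By (4) and (R1), $\Theta_j$ vanishes modulo $\operatorname{Hom}(\bar T_j,I)$. So $\phi_X(v_k\bar y)\in I+W_j$ for all $k$ and all $y\in T_j$.

- If $c_j\ne0$, these $v_k\bar y$ span $T/N_j$. Then $S=\phi_TN_j+W_H$ is orthogonal to $I$, so $I=0$.
- If $c_j=0$, let a prime denote the component orthogonal to $W_H$. For fixed $y,Y$, the formula $\theta(X)(e)=\langle\phi_{\bar y}e,(\phi_XY)'\rangle$ defines a prolongation, by (4). Its rank is at most $\min(\dim L,q)\le3$, by (3). So it vanishes, and again $I\perp S$.

Thus $v_k\bar T_j=0$ whenever $c_j(k)=0$, and $\Theta_j=0$. This proves the first assertion of (b).

Call $j$ *twisted* if $c_j\ne0$. Let $W_G$ be the sum of the twisted $W_j$, and let $N\subset T$ be the preimage of the sum of the other $T_j$. Put $G=T\cap\partial_{\bar T}K$, so that $\partial_{\bar T}K=K+G$. Then $G$ maps onto the sum of the twisted $T_j$, and $\phi_{T_{\mathbb C}}G$ spans $W_G$. The displayed assertions of (c) follow from (4), (5), $\Theta_j=0$ and Lemma 2(a).

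We have $\partial_{\bar T}E\subset E_0\oplus W_H$. The first component of $\partial_{\bar Z}$ induces a map $\vartheta_{\bar Z}\colon L\to E_0/E$. If $v_k\bar Z=0$, then $k'=\partial_{\bar Z}k$ lies in $K'$, and
$$\vartheta_{\bar Z}\nu_k=\nu_{k'}\bmod L. \tag{6}$$

For $Z\in N$, (6) holds for all $k$. So $\vartheta_{\bar Z}L$ is rigid, hence zero by (R2), and $k'\in K$. Thus $K$ is $\bar N$-invariant. Commuting derivatives shows that $dK$ and $K+G$ are also $\bar N$-invariant. So is $G$, because $H(G,\bar N)=0$.

For $Z$ in a twisted $T_j$, (6) holds for $k$ in a hyperplane. Then (R1) gives
$$\partial_{\bar T}E\subset T+dK'+W_H. \tag{7}$$
If $L$ is a line with $\rho\ge3$, then $\vartheta_{\bar Z}L$ is still rigid, hence zero. This completes (b).

**Step 3: an auxiliary bundle.** Put $O'=O\cap W_G^\perp$. Commuting derivatives gives $dG\subset\partial_{\bar T}dK$. Since $O=dN+dG$ and $K'=D_0+K$, (7) yields
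$$O=O'\oplus W_G,\qquad O'=E+dN.$$
Define
$$\hat P=\{e\in E_0:de\subset O\}\supset E,\qquad P=\{e\in E_0:de\subset O'\}.$$
By flatness, $e\in\hat P$ lies in $P$ if and only if $\partial_{\bar y}e\perp W_G$ for all $y\in G$. We claim that
$$\hat P=P+G,\qquad dG\subset\hat P+W_G,\qquad\partial_{G+\bar G}P\subset\hat P. \tag{8}$$

For the first claim it suffices to find, for each $o\in O'$, a vector $g\in G$ with $(\partial_{\bar y}o)_{W_G}=H(g,\bar y)$ for all $y\in G$. For $o\in E$ this follows from (b). Let $o=\partial_wZ$, where $Z$ is a section of $N$. Then $\partial_{\bar y}Z\in T$, and
$$(\partial_{\bar y}o)_{W_G}=\alpha(w,\partial_{\bar y}Z)_{W_G}.$$
Commuting two derivatives along $\bar G$ shows that $\bar y\mapsto\partial_{\bar y}Z\bmod N$ is a twist. On each twisted $\bar T_j$ it therefore agrees with some $v_{k_j}$, by Lemma 2(c). Now (4) and (b) provide $g$.

Next, if $\partial_wO'\subset O$, then $\partial_wP\subset\hat P$. Indeed, for $e\in P$ the vector $\partial_we\in O'$ is orthogonal to both $O'$ and $W_G$, so it lies in $E_0$. Commuting derivatives gives $d(\partial_we)\subset O$.

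Since $O'=E+dN$, the condition $\partial_wO'\subset O$ holds whenever $\partial_wN\subset\hat P$. For $w\in\bar G$ we have $\partial_wN\subset T$. Hence $\partial_{\bar G}P\subset\hat P$, and
$$dG\subset\partial_{\bar T}dK\subset dK+\partial_{\bar G}(P+G)\subset\hat P+W_G.$$
Finally, $\partial_GN\subset(T+dG)\cap O'\subset\hat P$. This proves (8).

**Step 4: an invariant bundle.** Let $\hat C$ be the largest $\bar N$-invariant subbundle of $\hat P$, and put $C=\hat C\cap P$. Then $G\subset\hat C$ and $\hat C=C+G$. The bundle $C$ is $\bar N$-invariant, because for $e\in C$, $Z\in N$ and $y\in G$,
$$\partial_{\bar y}\partial_{\bar Z}e\in\partial_{\bar N}(P+G)+O'\subset O'.$$

Put $\mathcal V_1=\bar T+G$ and $\mathcal V_{i+1}=\mathcal V_i+[\mathcal V_i,\mathcal V_i]$. We have $[\bar N,\mathcal V_1]\subset\mathcal V_1$. By the Jacobi identity the same holds for each $\mathcal V_i$, so $\partial_{\mathcal V_i}C$ is $\bar N$-invariant.

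We show by induction that $\partial_{\mathcal V_i}C$ lies in $\hat P$, and hence in $\hat C$. For $i=1$ this follows from (8). Given it for $i$, we get
$$\partial_{\mathcal V_{i+1}}C\subset(\hat C+dG)\cap O'\subset\hat P.$$
The sequence stabilizes at an involutive distribution $\mathcal V=\bar T\oplus\hat G$, with $G\subset\hat G\subset T$ and $\partial_{\mathcal V}C\subset C+G$.

Put $\Lambda=\{c\in C:\langle dc,dC\rangle=0\}$. Differentiate its defining equation along $\mathcal V$ and use $dG\perp O'$. This gives
$$\partial_{\mathcal V}\Lambda\subset\Lambda+G. \tag{9}$$
For $A$ as in (d) we have $A\cap K_0\subset\Lambda$. It remains to prove that $\Lambda\subset T$.

**Step 5: proof that $\Lambda\subset T$.** Suppose not. Let $\lambda_1,\dots,\lambda_d$ frame a complement of $\Lambda\cap\hat G$ in $\Lambda$, with $\lambda_1\notin T$. On $M\times\mathbb C^d$ put $g=\sum t_i\lambda_i$ and $\tilde\sigma=\sigma+dg$.

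By (9), near $t=0$ the form $\tilde\sigma$ maps the involutive distribution $\mathcal V\oplus\operatorname{span}(\partial_{t_i},\partial_{\bar t_i})$ onto $\hat G+\Lambda$. The kernel $\mathcal K$ of this map has rank $n+d$, and along $M$ it equals $\bar T\oplus\operatorname{span}(\partial_{\bar t_i})$. So near $M$ it is the $(0,1)$-bundle of an almost complex structure.

For sections $w,w'$ of $\mathcal K$,
$$\tilde\sigma([w,w'])=-\Omega(w,w')\in E_0\cap W_H=0.$$
So $\mathcal K$ is involutive. By the Newlander–Nirenberg theorem we obtain a complex manifold containing $M$ as a complex submanifold.

Choose a complex submanifold $\tilde M\supset M$ of dimension $n+1$ tangent to $\partial_{t_1}$ at a point of $M$. The values of $\tilde\sigma$ lie in the isotropic bundle $T+d\Lambda$. This bundle is orthogonal to $W_H$, by flatness and $\phi_{\bar T}\Lambda=0$. Lemma 1(b) now contradicts (NE). ∎

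## 5. The second construction

Let $E$ be admissible. Put $K=K(E)$, $D=K\cap T\subset\Delta$, $V=E/K$ and $W=E^\perp/E$. The form $\sigma$ and differentiation give
$$\sigma_w\in V,\qquad\kappa_w\colon K\to V,\qquad\psi_w\colon V\to W,$$
satisfying
$$\psi_w\kappa_{w'}=\psi_{w'}\kappa_w,\qquad\psi_w\sigma_{w'}-\psi_{w'}\sigma_w=\Omega(w,w'),\qquad\psi\text{ is flat}. \tag{10}$$

Choose a complement $B=B_\Delta\oplus B_1$ of $D$ in $T$, with $\Delta=D\oplus B_\Delta$. Identify $B$ with $\sigma(B)\subset V$. For $X\in B$ put $a_kX=\kappa_Xk$, and let $\nu_kX$ be its class in $\mathcal L=V/B$. In this section $\rho$ and $\rho_\Delta$ refer to this tableau. Put
$$Q_{ww'}(u,v)=\langle\psi_wu,\psi_{w'}v\rangle,\qquad\mathcal Z=\{v:Q_{ww'}(v,B)=0\text{ for all }w,w'\}.$$
Let $V^0$ be the span of $B_\Delta$ and all $a_kB_\Delta$.

Consider the following conditions. The first is automatic on $M$.

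**(H0)** $\sigma|_B$ is injective, and no nonzero $Y\in B_1$ has $\psi_wY\perp W_H$ for all $w$.

**(H1)** $\rho(\xi)\ge2$ and $\rho_\Delta(\xi)\ge1$ for all nonzero $\xi\in\mathcal L^*$.

**(H2)** One of the following holds.

- (I) $\dim\mathcal L=1$ and $\mathcal Z=0$.
- (II) $\dim\mathcal L=2$, $\mathcal Z=0$ and $\rho\ge5$.
- (III) $\dim\mathcal L=1$, $\rho\ge4$, and $z\mapsto(X\mapsto\psi_Xz)$ embeds $\mathcal Z$ in $B^*\otimes U$. Here $U\subset W$ has dimension at most $2$ and no nonzero rigid subspace.

To deform $M$ we need the same algebra over $R=\mathbb C[t]/(t^j)$. In the next lemma, $K,V,W$ are free $R$-modules, and $W$ has a symmetric form and contains $R\otimes W_H$ isometrically. The vector $w$ ranges over a space $T_{\mathbb C}\oplus\mathcal B'$, to which $\Omega$ is extended by zero. We write $B$ also for $R\otimes B$.

**Lemma 5.** *Suppose (10) holds over $R$ and the reduction modulo $t$ satisfies (H0)–(H2). Then $V=V^0\oplus B_1$; let $\pi$ be the projection to $B_1$. The $a_k$ extend to endomorphisms of $V$, linear in $k$, and $\psi|_{B\times V}$ extends to a symmetric map $\Psi\colon V\times V\to W$, such that:*

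*(i) $a_ka_{k'}X=a_{k'}a_kX$ for $X\in B$. In cases (I) and (II) the $a_k$ commute on $V$.*

*(ii) $\Psi(a_ku,v)=\Psi(u,a_kv)$, and $\Psi$ is flat.*

*(iii) $\Psi(v,\kappa_wk)=\psi_wa_kv$.*

*(iv) $\psi_wv=\Psi(\sigma_w,v)+\Omega(w,\pi v)$, and $\Psi(V^0,V)\perp W_H$.*

*Proof.* A homogeneous linear system with only the zero solution modulo $t$ has only the zero solution over $R$, as one sees from the lowest-order coefficient. We use this repeatedly, together with two facts.

- **(P1)** A linear map $\mu\colon K\to\mathcal L^*$ with $\mu_k\nu_{k'}=\mu_{k'}\nu_k$ for all $k,k'$ is zero.
- **(P2)** The tableau $\nu$ has no nonzero prolongation.

Indeed, modulo $t$, a solution of rank $s$ gives an $s$-dimensional quotient of $\mathcal L$ with $\rho\le s$, respectively $\rho\le s(s+1)/2$. This contradicts (H1) or (H2).

**Step 1: extension of $a_k$.** Write $Q$ for any of the symmetric forms $Q_{ww'}$. By (10),
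$$Q(a_kX,Y)=Q(X,a_kY),\qquad Q(\kappa_{w_1}k,\kappa_{w_2}k')=Q(\kappa_{w_1}k',\kappa_{w_2}k). \tag{11}$$
We construct extensions satisfying the first assertion of (i) and
$$Q(a_kv,Y)=Q(v,a_kY)\qquad(v\in V,\ Y\in B). \tag{12}$$

In cases (I) and (II), the map $v\mapsto(Q(v,\cdot)|_B)_Q$ is injective with free cokernel. The class of $(Q(v,a_k\cdot))_Q$ in the cokernel vanishes for $v\in B$, and for $v=a_{k'}X$ it is symmetric in $k,k'$. By (P1) it is zero. So (12) defines $a_kv$, and (11) gives commutation on $B$.

In case (III), let $k,k'$ have generic reductions. For $X\in\ker\nu_k\cap\ker\nu_{k'}$ put $cX=a_ka_{k'}X-a_{k'}a_kX$. Then $Q(cX,B)=0$ by (11), and $\psi_XcX=0$ by (10). Lemma 3(b) gives $c=0$.

Now extend the $a_k$ arbitrarily, linearly in $k$, and put $c_{kk'}=[a_k,a_{k'}]|_B$. Identify $\mathcal L$ with $R$ and fix a generic $k$. On $\ker\nu_k$ we have $c_{kk'}\wedge\nu_{k'}=0$ for generic $k'$, hence for all $k'$. The map $k'\mapsto\nu_{k'}|_{\ker\nu_k}$ has rank at least $2$ modulo $t$. Polarization therefore gives $c_{kk'}=\nu_{k'}\otimes u_k$ on $\ker\nu_k$, for some $u_k\in V$ independent of $k'$.

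For $k,k'$ in a generic basis of $K$ it follows that $c_{kk'}=\nu_{k'}\otimes u_k-\nu_k\otimes u_{k'}$ on $B$. On that basis, subtract from $a_k$ the map $V\to\mathcal L\to V$ given by $u_k$. This gives commutation on $B$, and (12) follows from (P1).

**Step 2: construction of $\Psi$.** Choose any symmetric extension $\Psi$, and put
$$\mu_k(v,X)=\psi_Xa_kv-\Psi(v,a_kX).$$
This depends only on the class of $v$ in $\mathcal L$, and $\mu_k(\nu_{k'}X,X)$ is symmetric in $k,k'$.

Let $\mu^0$ be the lowest-order coefficient of $\mu$. If $X$ is such that $k\mapsto\nu_kX$ is onto modulo $t$, then $\mu^0_k(l,X)=\beta_X(l,\nu_kX)$ for a unique symmetric form $\beta_X$ on $\mathcal L$. The function $X\mapsto\beta_X$ is regular and homogeneous of degree zero.

The excluded $X$ form a union, over $[\xi]\in\mathbb P\mathcal L^*$, of subspaces of codimension $\rho(\xi)$. This union has codimension at least $2$, since in case (II) at most one $[\xi]$ has $\rho(\xi)=2$. By Hartogs' theorem, $\beta_X$ is constant. Correcting $\Psi$ order by order, we obtain
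$$\Psi(v,a_kX)=\psi_Xa_kv. \tag{13}$$

**Step 3: self-adjointness.** Let $\beta$ be $Q$ or a component of $\Psi$. By (12) and (13), $\epsilon_k(u,v)=\beta(a_ku,v)-\beta(u,a_kv)$ is a skew form on $\mathcal L$. So it vanishes if $\dim\mathcal L=1$.

In case (II), commutation on $B$ gives $\sum_{\rm cyc}\epsilon_k(\nu_{k'}X,\nu_{k''}X)=0$. If $\epsilon\ne0$, then modulo $t$ every map $k\mapsto\nu_kX$ has rank at most $1$ on a fixed hyperplane of $K$. A linear space of maps of rank at most $1$ has a common kernel hyperplane or a common image line. This gives $\rho\le2$ or $\rho(\xi)\le1$ for some $\xi\ne0$, a contradiction.

So $a_k$ is self-adjoint for $\Psi$ and for $Q$. In particular $Q([a_k,a_{k'}]V,B)=0$, which completes (i).

**Step 4: flatness.** Fix $e\in V$ and put
$$\omega_X(u,v)=\langle\Psi(e,u),\psi_Xv\rangle-\langle\Psi(e,v),\psi_Xu\rangle.$$
By (10) and (13), both $\omega_X(Y,v)$ and $\omega_X(a_kY,v)$ are symmetric in $X,Y$. The first symmetry and skewness give $\omega_X(B,B)=0$. Two applications of (P2) then give $\omega_X(V,B)=0$ and $\omega_X=0$. Hence
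$$\langle\Psi(e,u),\Psi(a_kX,v)\rangle=\langle\Psi(e,a_kv),\psi_Xu\rangle$$
is symmetric in $e,v$. Since $B$ and the $a_kX$ span $V$, the form $\Psi$ is flat.

**Step 5: proof of (iii).** Fix $w$ and put $\mu_k(v)=\psi_wa_kv-\Psi(v,\kappa_wk)$. This vanishes on $B$, and
$$\mu_k\nu_{k'}X-\mu_{k'}\nu_kX=\psi_Xz_{kk'},\qquad z_{kk'}=a_k\kappa_wk'-a_{k'}\kappa_wk.$$
By (11) and (12), $Q(z_{kk'},B)=0$. So $z=0$ and $\mu=0$, by (P1) in cases (I) and (II), and by Lemma 3(a) in case (III).

**Step 6: proof of (iv).** For $X\in B_\Delta$, the expression $\langle\psi_Xv,\psi_w\sigma_{w'}\rangle=Q_{ww'}(v,X)$ is symmetric in $w,w'$. So $\psi_XV\perp W_H$. It follows that $\psi_wV^0$ and $\Psi(V^0,V)$ are orthogonal to $W_H$. Now (H0) and (H1) give $V=V^0\oplus B_1$.

Put $\delta_w=\psi_w-\Psi(\sigma_w,\cdot)$ and $\eta_wk=\kappa_wk-a_k\sigma_w$. We have $\delta_wX=\Omega(w,X)$ on $B$. Hence
$$\delta_wv=\Omega(w,\pi v)+\theta_w(v\bmod B)$$
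for some $\theta_w\colon\mathcal L\to W_H^\perp$. We must show that $\theta_w=0$. From (10), (ii) and (iii),
$$\delta_wa_kX=\psi_X\eta_wk,\qquad\delta_w\eta_{w'}k=\delta_{w'}\eta_wk. \tag{14}$$

For $X\in B_\Delta$ and $Y,Y'\in B$, flatness gives
$$\langle\theta_w\nu_kX,\psi_YY'\rangle=\langle\psi_Y\eta_wk,\psi_XY'\rangle=\langle\delta_wa_kY,\psi_{Y'}X\rangle=\langle\delta_wX,\psi_{Y'}a_kY\rangle=0.$$
So $\theta_w\mathcal L\perp\psi_BB$, by (H1). By (P2), the tensors $X\otimes\nu_kY-Y\otimes\nu_kX$ span $B\otimes\mathcal L$, so $\psi_BV$ and $\psi_BB$ have the same span. Then (10) shows that $\theta_w\mathcal L\perp\psi_{w'}V$ for all $w'$.

Take the $W_H$-component of the second identity in (14). It shows that $\pi\eta_w=0$ when $\Omega(w,B)=0$. It also shows that $\bar Z\mapsto\pi\eta_{\bar Z}k$ is a twist with coefficients in $R$.

By linearity we may assume that $\Omega(w,B)=0$ or that $w$ lies in some $\bar T_i$. By Lemma 2(c), $K$ then has a free direct summand $K_1$ of corank at most $1$ with $\eta_wK_1\subset V^0$. For $k\in K_1$ we get
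$$\psi_X\eta_wk=\theta_w\nu_kX,\qquad Q_{w_1w_2}(\eta_wk,Y)=\langle\psi_Y\eta_wk,\psi_{w_1}\sigma_{w_2}\rangle=0.$$

In cases (I) and (II) this gives $\eta_wK_1=0$, and then $\theta_w=0$ by (H1). In case (III), consider the lowest-order coefficient of the pair $(\theta_w,\eta_w|_{K_1})$. If its first entry were nonzero, its image would be a rigid line in $U$. So the first entry vanishes, and then so does the second. Hence the pair is zero. ∎

**Corollary 6.** *If an admissible $E$ satisfies (H1) and either (I) or (II), then $\dim E/K(E)\le q$.*

*Proof.* Take $R=\mathbb C$ and identify $W$ with $(E\oplus\bar E)^\perp$. Consider the real symmetric form on $V$ with $(2,0)$-part $\Psi$ and $(1,1)$-part $H(\pi v,\overline{\pi u})$. By (ii) and (iv) it satisfies the hypothesis of Theorem CD. Its span modulo the radical is $S$, and the corresponding kernel is $\mathcal Z=0$. ∎

**Proposition 7.** *Let $E$ be admissible and $\bar\Delta$-invariant, and assume (H2). Suppose $\rho_\Delta(\xi)\ge2$ for all $\xi\ne0$, and $\rho_\Delta\ge3$ in case (II). Then Lemma 1 gives a local Kähler extension whose $(1,0)$-tangent bundle along $M$ is $E$.*

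*Proof.* **The system.** The distribution $\Delta\oplus\bar\Delta$ is the kernel of the closed form $\Omega$, so it defines a foliation with complex leaves. Choose coordinates $(z,s)$, with $s$ real and constant on the leaves and $z$ holomorphic on them. On the leaves, $\sigma=dh_0$ for a smooth map $h_0(z,s)$ holomorphic in $z$.

The bundle $K$ is $\bar\Delta$-invariant because $E$ is, so it has a frame $k_i$ holomorphic in $z$. Take $B_\Delta$ to be spanned by some of the fields $X_a=\partial/\partial z^a$. Among the $\partial_{X_a}k_i$, choose vectors $\lambda_c$ giving a basis of $\mathcal L$, and put $\lambda=\lambda_1$.

The assumptions on $\rho_\Delta$ give (P1) for the restriction of $\nu$ to $B_\Delta$. Dually, $K\otimes V^0$ is spanned by $K\otimes B_\Delta$ and the tensors $k\otimes a_{k'}X-k'\otimes a_kX$ with $X\in B_\Delta$. Using a fixed nonvanishing minor, write
$$k_i\otimes\lambda\equiv\sum c_i^{la}\,k_l\otimes X_a$$
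modulo these tensors. By Lemma 5(i),
$$a_{k_i}\lambda=\sum c_i^{la}\,a_{k_l}X_a. \tag{15}$$

The coordinates of $\partial_{X_a}k_l$ in the frame $(k_i,\sigma(X_a),\lambda_c)$ can be computed after a fixed linear projection. So the $c_i^{la}$ are given by fixed rational functions of the vectors $k_l$, $\sigma(X_a)$ and $\partial_{X_a}k_l$. The same formulas give (15) for any deformation over $R$ that satisfies (10).

With $\sigma+dg$ in place of $\sigma$, solve
$$\partial_tg=\lambda,\qquad\partial_tk_i=\sum c_i^{la}\,\partial_{X_a}k_l, \tag{16}$$
starting from $g=0$ and the given frame. This is a holomorphic Cauchy–Kovalevskaya system in $(z,t)$ for the unknowns $h_0+g$ and $k_i$. The parameter $s$ enters only through the initial data.

The solution depends holomorphically on the initial data, in spaces of bounded holomorphic functions on suitable polydiscs. So we obtain a solution that is smooth in all variables and holomorphic in $(z,t)$.

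**The constraints.** Write $\sigma$ again for $\sigma+dg$. Let $K$ be spanned by the $k_i$, and let $E$ be spanned by $K$, $\sigma(B)$ and the $\lambda_c$. We show that, for all vector fields $w$ on $M$,
$$\sigma_w\in E,\qquad\partial_wK\subset E,\qquad\langle E,E\rangle=0,\qquad\langle\partial_wE,E\rangle=0. \tag{17}$$
These conditions are holomorphic in $t$ and hold at $t=0$. Suppose they hold modulo $t^j$. At each point of $M$ we then have data (10) over $R$, and Lemma 5 applies.

We claim that
$$\partial_te\equiv\Psi(\lambda,e)\pmod{E,\ t^j} \tag{18}$$
for $e=k_i$, $e=\sigma_w$ and $e=\partial_wk_i$. For $k_i$ both sides vanish. For the other two, (15), (16), (iii) and (iv) give
$$\partial_t\sigma_w\equiv\psi_w\lambda=\Psi(\lambda,\sigma_w),\qquad\partial_t\partial_wk_i\equiv\psi_wa_{k_i}\lambda=\Psi(\lambda,\kappa_wk_i).$$

These vectors include a frame of $E$, so (18) holds for every section of $E$ holomorphic in $t$. Write $\sigma_w$ or $\partial_wk_i$ as $e+t^j\epsilon$ with $e\in E$. Comparing the two instances of (18) gives $\epsilon\in E$ at $t=0$. So the first two conditions in (17) hold modulo $t^{j+1}$.

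For sections $e,e'$ of $E$, (18) gives $\langle\partial_te,e'\rangle\equiv0$ modulo $t^j$. By (ii) and (iv) it also gives
$$\partial_t\langle\partial_we,e'\rangle\equiv\langle\psi_we,\Psi(\lambda,e')\rangle-\langle\Psi(\lambda,e),\psi_we'\rangle=0.$$
So the last two conditions also hold modulo $t^{j+1}$. By induction, (17) holds identically. By (16) and (18), it holds for $w=\partial_t$ and $w=\partial_{\bar t}$ as well.

**Conclusion.** In case (II), repeat the construction with $\lambda_2$ and a second variable, treating the first variable as an additional parameter. Conditions (H0), (H1) and (II) are open, so Lemma 5 applies with $\mathcal B'=\operatorname{span}(\partial_t,\partial_{\bar t})$.

Finally, add $\sum t'_ik_i$ to $g$, where the $t_i'$ are new variables and the sum runs over a part of the frame that gives a basis of $K/D$ along $M$. The resulting form $\tilde\sigma$ takes values in $E$. Along $M$ it maps the real tangent space isomorphically onto $E$. So Lemma 1(a) applies. ∎

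## 6. Proof of Theorem A

It suffices to show that $r>p$ contradicts (NE). Then every nonempty open set contains a connected open set on which Lemma 1 gives an extension, and a maximal disjoint family of such sets has dense union.

Apply Proposition 4 with $K'=D_0$, and write $D$ for its bundle $K$. Thus $E=T+dD$ and $D=K(E)\cap T$. The bundle $E$ is $\bar\Delta$-invariant, and $dD\cap K_0\subset T$ by (d).

Put $\ell=\dim L$ and $z=\dim D_0/D$, and let $\rho$ refer to $\nu\colon D\times T\to L$. Since $r=b+z+\rho>p$, (3) gives
$$\rho\ge2\ell+1+(q-b)+\big(2(\ell_0-\ell)-z\big). \tag{19}$$
Both bracketed terms are nonnegative, by (3), (R2) and (R3). The last is positive if $\ell_0-\ell\in\{1,2\}$. In particular $\ell\ge1$. Put $K^+=K_0\cap E$.

**Lemma 8.** *(a) If $q-h\le5$, then $\rho\le q-h$ and $\dim E/K^+\le q$.*

*(b) If $\ell=1$, and either $q-h\le5$ or $h=m$, then $\rho_\Delta\ge3$.*

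*Proof.* Let $S'=W_H^\perp\subset S$ and $A^0=\{e\in E:\phi_{\bar T}e=0\}/K^+$. Proposition 4(b) gives $\dim E/K^+=\dim A^0+m$. Flatness gives $\phi_TA^0\subset S'$ and $\phi_GA^0=0$.

For $k\in D$ and $Y\in T$, use Proposition 4(c) to write
$$\partial_Yk=g+e,\qquad g\in G,\quad e\in dD,\quad\phi_{\bar T}e=0. \tag{20}$$
If the class of $e$ in $A^0$ is zero, then $e\in dD\cap K_0\subset T$, and so $\nu_kY=0$.

(a) We first show that $\phi_X$ is injective on $A^0$ for generic $X$. Otherwise take $X_0$ of maximal rank on $A^0$ and $v_0\ne0$ in its kernel. The form $\langle\phi_Xv_0,\phi_YZ\rangle$ is symmetric and nonzero, so we can choose $Y$ with $\langle\phi_Yv_0,\phi_YY\rangle\ne0$.

Put $X_t=X_0+tY$. There is a polynomial curve $v_t\in A^0$ through $v_0$ with $\phi_{X_t}v_t=0$. Flatness gives
$$(t-s)\langle\phi_Yv_t,\phi_Yv_s\rangle=0,\qquad\langle\phi_Yv_t,\phi_{X_s}X_s\rangle=(s-t)^2\langle\phi_Yv_t,\phi_YY\rangle.$$
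So the $\phi_Yv_t$ span an isotropic subspace of $S'$ of dimension at least $3$. This is impossible, since $\dim S'\le5$.

Hence $\dim A^0\le q-h$, and $\dim E/K^+\le q$ by Lemma 2(b).

Since $\phi_GA^0=0$, we can choose $X\in N$ with $\phi_X$ injective on $A^0$. Suppose $\partial_Xk$ is zero in $A^0$. In (20) we then have $\phi_Xe=\phi_Y\partial_Xk=0$ for every $Y$, so $\nu_k=0$. Thus $\rho\le\dim A^0$.

(b) If $q-h\le5$, fix $X$ as above and put $B'=\{Y\in T/D_0:\phi_XY\in W_H\}$.

Otherwise $h=m$, and we define $B'$ by the same condition for all $X\in T$. In that case each $W_j$-component of $\alpha|_{T\times T}$ has rank at most $1$, by Lemma 2. So the $S'$-component is flat, and Theorem CD applies to it.

In both cases $\dim B'\ge b-(q-h)$ and $B'\cap(\Delta/D_0)=0$. For $Y\in B'$, $Z\in N$, and $e$ as in (20),
$$\langle\phi_Xe,\phi_wZ\rangle=\langle\phi_X\partial_Yk,\phi_wZ\rangle=\langle\phi_XY,\phi_w\partial_Zk\rangle=0.$$
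Also $\phi_Xe\perp W_H$. So $\phi_Xe=0$, the class of $e$ vanishes, and $\nu_kY=0$.

The subspace $\Delta+B'$ has codimension at most $q-b$ in $T$. Therefore $\rho_\Delta\ge\rho-(q-b)\ge3$, by (19). ∎

Suppose $\ell_0\ge4$. Then $q\le3$, and (19) with Lemma 8(a) gives $h=0$ and $b=q$. So $\dim E/K^+\le b$, that is, $E=T+K^+$. But $N=\Delta=T$, so Proposition 4(d) gives $K^+\subset T$, a contradiction.

If $\ell_0=3$, then $\rho\le5$ by Lemma 8(a), and (19) forces $\ell=1$. Two cases remain. In each we verify the hypotheses of Proposition 7, contradicting (NE).

In both cases, flatness gives $\phi_kE=0$ for $k\in D$. Commuting derivatives, we obtain
$$\partial_DE\subset E_0,\qquad\partial_DK(E)\subset K^+. \tag{21}$$

### Case 1: $\ell=1$ and $\ell_0\le3$

By (NE), $K(E)=D$. Thus $\mathcal L=L$ and $\mathcal Z=K^+/D$.

If $\ell_0=1$, then $E=E_0$ and $K^+=D$. So $\nu(D,D)=0$ by (21), and (I) holds.

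Let $\ell_0>1$, so that $\rho\ge4$ by (19). Put $U=E_0/E$. For $k\in D$, the derivative $\partial_k$ induces a map $\mu_k\colon L\to U$. By (21), $[k,k']\in D_0$ for $k,k'\in D$, and
$$\mu_k\nu_{k'}X-\mu_{k'}\nu_kX=\partial_X[k,k']\bmod E.$$
Lemma 3(a), applied to $D_0/D$, gives $\mu=0$. So $E$ and $K(E)=D$ are $D$-invariant. Hence both $\nu$ and the tableau $K^+\times T\to U$ factor through $T/D$.

By Proposition 4(b), $\partial_{\bar T}K^+\subset E$. So $\mathcal Z$ embeds in $B^*\otimes U$.

This tableau has no nonzero rigid subspace. If $K^+=D_0$, this is (R2). Otherwise consider Proposition 4 with $K'=K^+$. The resulting bundle $K$ must lie in $T$, since otherwise all the hypotheses would hold and contradict (d). So the largest rigid subspace is already rigid for $D_0$, and is zero by (R2). Thus (III) holds.

It remains to check that $\rho_\Delta\ge2$. Lemma 8(b) gives this unless $h>m$ and $q-h\ge6$. In that event Lemma 2(b) and $q\le9$ force $(m,h,q)=(2,3,9)$ and $\ell_0=1$. Then $\rho_\Delta\ge\rho-2\ge1$, so Corollary 6 applies and gives $b+1\le q$. By (19), $\rho\ge4$, and so $\rho_\Delta\ge2$.

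### Case 2: $\ell=\ell_0=2$

Here $E=E_0$, $K(E)=K_0$, $D=D_0$, $\mathcal Z=0$, $q\le7$ and $\rho\ge5$. By (21), the tableau with values in $\mathcal L$ factors through $T/D$. By (NE), $T+K_0\ne E$.

If $q-h\le5$, then (19) and Lemma 8(a) give $b=q$ and $E=T+K_0$, which is excluded. Hence $h=m\le1$.

*Suppose $K_0\ne D$.* Proposition 4(d) shows that $N\ne\Delta$. So $m=1$ and $N=T$, and $D$ is $\bar T$-invariant. Put $E'=T+K_0$, and let $\xi\colon L\to E/E'$ be the quotient map onto this line.

Assume $\rho(\xi)=2$, and put $D'=\{k\in D:\xi\nu_k=0\}$. Modulo $W_H$, the derivative $\partial_{\bar Z}$ induces a map of lines $\vartheta\colon E'/T\to E/E'$. It satisfies $\vartheta\nu_k=\xi\nu_{\partial_{\bar Z}k}$ for $k\in D'$. The $\nu_k$ with $k\in D'$ span at least three dimensions, while the right-hand sides span at most two. So $\vartheta=0$, and $\partial_{\bar T}K_0\subset E'$. The line $E/E'$ is rigid, so Proposition 4(d) with $K'=K_0$ gives $K_0\subset T$, a contradiction.

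Hence $\rho(\xi)\ge3$ and $\rho_\Delta(\xi)\ge2$, and Proposition 7 applies in case (I).

*Suppose $K_0=D$.* Then (H1) and (II) hold, and $\rho_\Delta\ge\rho-2m\ge3$. Proposition 7 applies unless some $\xi$ has $\rho_\Delta(\xi)=1$. We exclude this, using the notation of Lemma 5 with $R=\mathbb C$.

For such a $\xi$ we have $m=1$ and $\rho(\xi)=2$, so $\rho\le b+2$. Corollary 6 gives $b+2\le q\le7$, and then (19) gives $\rho\ge7$. Thus $b=5$ and $\rho=q=\dim V=7$.

Put $V'=\ker\xi\subset V$ and $D'=\{k:\xi\nu_k=0\}$. The $\nu_k$ with $k\in D'$ fill $\operatorname{Hom}(B,V'/B)$.

The component of $\Psi$ in the six-dimensional space $W_H^\perp\subset S$ is flat and spans that space. By Theorem CD it has a nonzero kernel. This kernel meets the hyperplane $V^0$ trivially, because $\mathcal Z=0$. So it is a line $\mathbb Ce$ with $V=V^0\oplus\mathbb Ce$, and by (ii) it is invariant under all $a_k$.

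If $e\in B$, then $\nu_ke=0$ and $\rho_\Delta(\xi)=\rho(\xi)$, which is false. So $e\notin B$. By (iii) and (iv), $\kappa_{\bar Z}k\in\mathbb Ce\cap B=0$. Hence $a_kV\subset V^0$ and $a_ke=0$. There are two possibilities.

- If $e\notin V'$, let $\zeta$ be a covector on $V/\mathbb Ce\cong V'$ with kernel $B$. Then $\zeta$ and the $\zeta a_k$ with $k\in D'$ span the dual space. Since the $a_k$ commute, each $a_k$ is determined by $\zeta a_k$. This gives $\rho\le6$, a contradiction.

- If $e\in V'$, then $V'=B\oplus\mathbb Ce$ is invariant under $a_{k'}$ for $k'\in D'$. Choose $k$ such that $\xi\nu_k$ is nonzero and vanishes on $B_\Delta$. The kernel of $\xi a_k$ on $V'$ is then $B_\Delta\oplus\mathbb Ce$. Choose $k'\in D'$ and $X\in B_\Delta$ with $\nu_{k'}X\ne0$. The vector $a_{k'}X\in V^0\cap V'$ lies outside that kernel. Yet $\xi a_ka_{k'}X=\xi a_{k'}a_kX=0$, a contradiction.

This proves Theorem A. ∎

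## 7. Proof of Theorem B

Let $\mathcal P$ be the $19$-dimensional space of polynomials of degree at most $3$ in $x\in\mathbb C^3$, modulo constants. Give $\mathcal P^*\oplus\mathcal P$ its natural symmetric pairing, and identify it isometrically with $\mathbb C^{38}$. Let $c(u)\in\mathcal P^*$ be the functional $P\mapsto P(u)-P(0)$. For $u\in\mathbb C^3$ and a cubic form $C$, put
$$\chi(u,C)=\big(c(u),\,C(x-u)\big).$$

This is a holomorphic immersion of $\mathbb C^{13}$. Its tangent space $T$ is spanned by the vectors
$$\big(0,C'(x-u)\big)\quad(C'\text{ a cubic form}),\qquad\big(\partial_ic(u),-(\partial_iC)(x-u)\big).$$
The second components have zero gradient at $x=u$, so $T$ is isotropic. As in Lemma 1(b), $f=\chi+\bar\chi$ is a minimal real Kähler submanifold of $\mathbb R^{38}$, with $n=13$ and $p=12$.

The mixed second derivatives of $\chi$ give the six-dimensional space of quadratic forms in $x-u$. The second derivatives in $u$ give six more vectors, with first components $\partial_i\partial_jc(u)$. These twelve vectors are independent modulo $T$, so $dT=T^\perp$.

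Suppose a tangent vector $(u',C')$ lies in the kernel of $\alpha$. Pairing it with the cubic directions gives $\partial_{u'}C''=0$ for every cubic form $C''$, so $u'=0$. Pairing it with the $u$-directions then gives $C'=0$. So the rank is $13$.

The $(1,0)$-tangent bundle of any Kähler extension is orthogonal to $dT$ along $M$. It therefore lies in $(dT)^\perp=T$, which is impossible.

For $p>12$, take the product with $p-12$ catenoids in $\mathbb R^3$. Each factor raises both the rank and the codimension by one and preserves the identity $dT=T^\perp$. ∎

The quartic form $\langle\alpha(X,X),\alpha(X,X)\rangle$ of the example with $p=12$ is the one underlying Stanley's nonunimodal Gorenstein $h$-vector $(1,13,12,13,1)$; see [MZ].
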